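# Quadratic triangulations of lecture hall cones and simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Braun, Köppe, Savage and Zafeirakopoulos proved that the lecture hall cone of $(1,2,\dots,n)$ has a regular, flag, unimodular triangulation, and they determined its Hilbert basis. We extend both results to every sequence with $s_i\mid s_{i-1}+s_{i+1}$. We also prove that every lecture hall simplex of dimension at most three has such a triangulation, and that every lecture hall simplex, in any dimension, can be dissected into unimodular simplices.

## 1. Introduction

For a sequence $s=(s_1,\dots,s_n)$ of positive integers, the lecture hall cone and simplex are
$$
C^s=\Big\{x\in\mathbb R^n: 0\le \frac{x_1}{s_1}\le\dots\le\frac{x_n}{s_n}\Big\},\qquad P^s=\{x\in C^s: x_n\le s_n\}.
$$
Following [8], we call a triangulation *quadratic* if it is regular, flag and unimodular.

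### Previous results

Beck, Braun, Köppe, Savage and Zafeirakopoulos [1] gave a quadratic triangulation of $C^{(1,\dots,n)}$ and found its Hilbert basis. Hibi, Olsen and Tsuchiya [9, Conjecture 5.2] conjectured that every $P^s$ has a unimodular triangulation. Caicedo, Juhnke and Poullot [5] conjectured that it even has a quadratic one. The best results known to us are these.

* **Triangulations.** The case $s_i\mid s_{i+1}$ is treated in [9], and the case $s_{i+1}-s_i\in\{0,1\}$ by Brändén and Solus [4]. The most general result [5] gives quadratic triangulations when $s_{i+1}=k_is_i+\varepsilon_i$ with $\varepsilon_i\in\{0,1\}$. It also allows the mirrored condition on an initial segment, dilation, and concatenation through an entry $1$.
* **Arbitrary sequences.** Every $P^s$ has the integer decomposition property [4]. Chirivì, Costa Cesari, Fang and Littelmann [6] showed that its toric ideal has a quadratic Gröbner basis. Their initial ideal is not squarefree in general, so it does not give a unimodular triangulation.
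* **Hilbert bases.** If consecutive entries are coprime, $C^s$ is Gorenstein exactly when $s$ is *$u$-generated*, meaning that $s_2=u_1s_1-1$ and $s_{i+1}=u_is_i-s_{i-1}$ for positive integers $u_i$ [2, 3]. Olsen [11] found the Hilbert basis for the $1 \bmod k$ sequences, the $\ell$-sequences, and the $u$-generated sequences with $n\le4$. He asked for it for all $u$-generated sequences [11, Question 1.3].

### New results

**Theorem 1.** *Suppose that $s_i$ divides $s_{i-1}+s_{i+1}$ for $1<i<n$.*

*(a) $P^s$ has a quadratic triangulation. This remains true if each entry of $s$ is repeated any positive number of times.*

*(b) For $n\ge2$, the Hilbert basis of $C^s$ consists of the points $x\in C^s\cap\mathbb Z^n$ for which $(x_{n-1},x_n)$ is in the Hilbert basis of the planar cone $C^{(s_{n-1},s_n)}$. The cone $C^s$ has a quadratic triangulation whose primitive ray generators are exactly these points.*

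For $s=(1,\dots,n)$ this recovers the triangulation and Hilbert basis theorems of [1]. The hypothesis holds for every arithmetic progression and every $u$-generated sequence, including the $(k,\ell)$-sequences of [3]. Part (b) therefore gives the Hilbert bases Olsen asked for. Part (a) contains the triangulation theorem of [4], and it covers families such as $(1,3,5,7,\dots)$ and $(1,3,8,21,\dots)$ that lie outside the class of [5].

Theorem 1 follows from a new closure property.

**Theorem 2 (mediant theorem).** *Let $p,q\in\mathbb Z_{>0}^n$ satisfy $q_ip_{i+1}-p_iq_{i+1}\in\{0,1\}$ for $1\le i<n$. If $P^p$ and $P^q$ have quadratic triangulations, then so does $P^{p+q}$.*

The other two results need no arithmetic hypothesis.

**Theorem 3.** *If $n\le 3$, then $P^s$ has a quadratic triangulation for every $s$.*

**Theorem 4.** *For every $n$ and $s$, the simplex $P^s$ is a union of unimodular simplices with pairwise disjoint interiors. Consequently, every lattice point of $tP^s$ is a sum of $t$ lattice points of $P^s$, at most $n+1$ of which are distinct.*

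Theorem 3 settles the conjectures of [9] and [5] in dimension three. Theorem 4 strengthens the integer decomposition theorem for $P^s$. Its simplices need not meet face to face, so we do not settle the two conjectures for arbitrary $s$ with $n\ge4$.

## 2. Preliminaries

A *weight* on a lattice polytope is a function $\omega$ on its lattice points. It *induces* a triangulation if, for each maximal simplex, the affine function agreeing with $\omega$ at its vertices is strictly smaller than $\omega$ at all other lattice points. For a unimodular triangulation it suffices to check strict convexity across each interior face of codimension one [7, §2.3]. A quadratic triangulation restricts to one on every face. For cones, triangulations are simplicial fans, and regularity refers to a homogeneous convex piecewise linear function.

We use a version of Sturmfels' correspondence [12, Chapter 8]. Given a reflexive symmetric relation $\sim$ on the lattice points of $P$, call a multiset *compatible* if its members are pairwise related.

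**Lemma 5.** *The compatible sets are the faces of a quadratic triangulation of $P$ if and only if the following hold.*

* **(N1)** *For each $t\ge1$, every lattice point of $tP$ is the sum of exactly one compatible multiset of size $t$.*
* **(N2)** *For some weight, every incompatible multiset of size two is heavier than the compatible one with the same sum.*

*Proof.* Unimodularity and flagness give (N1), and an inducing weight gives (N2).

Conversely, by (N2) a lightest multiset of given size and sum is compatible. By (N1) it is unique. Clearing denominators, each rational point of $P$ has exactly one rational convex representation with compatible support, and this is its unique lightest rational representation. The lower faces of the lifted point configuration are therefore exactly the compatible sets. Uniqueness shows that these sets are affinely independent. It also shows that for such a simplex $\sigma$, every lattice point of $t\sigma$ is a sum of $t$ vertices of $\sigma$. Hence $\sigma$ is unimodular. Flagness holds by definition. ∎

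**Joins.** Suppose $s_i=1$. Every lattice point of $P^s$ lies in one of the faces
$$
F_0=\{0\}^i\times P^{(s_{i+1},\dots,s_n)},\qquad F_1=P^{(s_1,\dots,s_{i-1})}\times\{(1,s_{i+1},\dots,s_n)\},
$$
where the empty sequence gives a point. A lattice point $x\in tP^s$ is uniquely a sum of lattice points of $(t-x_i)F_0$ and $x_iF_1$. By Lemma 5, the join of quadratic triangulations of $F_0$ and $F_1$ is a quadratic triangulation of $P^s$, as in [5].

**Planar cones.** Let $K$ be a pointed rational cone of dimension two. Its *sail* is the union of the bounded edges of $\operatorname{conv}((K\cap\mathbb Z^2)\setminus\{0\})$. The lattice points of the sail form the Hilbert basis $\operatorname{Hilb}(K)$, and consecutive ones form a lattice basis [10, §1.6]. If $K$ is cut along the ray through one of these points, the sails of the two parts are the two parts of the sail.

Write $\nu_K$ for the function on $K$ that is homogeneous of degree one and equals $1$ on the sail. It is concave and takes integer values at lattice points.

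## 3. Proof of Theorem 2

Put $s=p+q$ and $D_i=q_ip_{i+1}-p_iq_{i+1}$. Fix quadratic triangulations $T^p$ and $T^q$ of $P^p$ and $P^q$.

A *pair of level $t$* is an element $(u,v)\in tP^p\times tP^q$. We call it a *splitting* of $u+v$. Write
$$
U_i=u_i/p_i,\qquad V_i=v_i/q_i,\qquad U_0=V_0=0,\qquad U_{n+1}=V_{n+1}=t.
$$
The condition on a pair is that $U$ and $V$ are weakly increasing.

An interval $[k,l]\subseteq[1,n]$ is *flat* if $D_i=0$ for $k\le i<l$. In particular, singletons are flat. A pair is *tight* if
$$
V_{k-1}=V_k\quad\text{or}\quad U_l=U_{l+1}\qquad\text{for every flat interval }[k,l].
$$
A *hinge* of a pair is an index $1\le h<n$ with $D_h=1$, $U_h=U_{h+1}$ and $V_h=V_{h+1}$.

**Lemma 6.** *Let $(u,v)$ be tight. If $1\le k\le l\le n$, $V_{k-1}<V_k$ and $U_l<U_{l+1}$, then there is a hinge $h$ with $k\le h<l$. Consequently, each $i\in[1,n]$ satisfies one of the following:*

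1. *$U_i=t$;*
2. *$V_i=0$;*
3. *$U_i=U_h$ for a hinge $h\ge i$;*
4. *$V_i=V_h$ for a hinge $h<i$.*

*Proof.* Induct on $l-k$. By tightness, $[k,l]$ is not flat. Let $h\in[k,l-1]$ be least with $D_h=1$. Then $[k,h]$ is flat, so $U_h=U_{h+1}$. Either $h$ is a hinge, or $V_h<V_{h+1}$ and induction applies to $[h+1,l]$.

If alternatives 1 and 2 fail, apply the first statement to the least $k$ with $V_k=V_i$ and the greatest $l$ with $U_l=U_i$. ∎

**Lemma 7.** *Every lattice point $x\in tP^s$ has exactly one tight splitting of level $t$. This splitting is integral, satisfies $U_i\ge V_i$ for all $i$, and is the unique splitting that maximizes $|u|=\sum_i u_i$.*

*Proof.* Setting $U_i=V_i=x_i/s_i$ gives a splitting. The set of splittings is compact. If it contains $(u,v)$ and $(u',v')$, it contains $(\max(u,u'),\min(v,v'))$, taken coordinatewise. So there is a splitting with coordinatewise greatest $u$, and it satisfies $U_i\ge x_i/s_i\ge V_i$.

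This greatest splitting is tight. Otherwise, on a flat interval violating tightness, we could add $\varepsilon p_i$ to each $u_i$ and subtract it from $v_i$. Since $p_i/q_i$ is constant on that interval, $U$ and $V$ would remain weakly increasing for small $\varepsilon>0$.

Now let $(u,v)$ be any tight splitting, and write the greatest one as $(u+z,v-z)$ with $z\ge0$. Suppose $z\ne0$, and take a maximal interval $[k,l]$ on which $z$ is positive. Then $V_{k-1}<V_k$ and $U_l<U_{l+1}$, so $(u,v)$ has a hinge $h\in[k,l-1]$. Since $(u+z,v-z)$ is a pair,
$$
\frac{p_{h+1}}{p_h}\le\frac{z_{h+1}}{z_h}\le\frac{q_{h+1}}{q_h}.
$$
This contradicts $D_h=1$, so $z=0$.

Finally, at a hinge we have
$$
x_h=p_hU_h+q_hV_h,\qquad x_{h+1}=p_{h+1}U_h+q_{h+1}V_h.
$$
This system has determinant $-1$, so $U_h,V_h\in\mathbb Z$. By Lemma 6, for every $i$ one of $U_i,V_i$ is an integer. As $u_i+v_i=x_i$, both $u_i$ and $v_i$ are integers. ∎

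Pairs can be added, and their levels add. An equality $U_i=U_j$ or $V_i=V_j$ holds for a sum exactly when it holds for every summand. Therefore:

> $(\ast)$ A sum of pairs is tight if and only if every summand and every sum of two summands is tight.

Order lattice points lexicographically by $\prec$. Let $x,x'$ be lattice points of $P^s$ with tight splittings $(u,v)$ and $(u',v')$. Declare $x\sim x'$ when:

* **(R1)** $(u+u',v+v')$ is tight;
* **(R2)** $\{u,u'\}$ is a face of $T^p$ and $\{v,v'\}$ is a face of $T^q$;
* **(R3)** either $u\preceq u'$ and $v\preceq v'$, or $u\succeq u'$ and $v\succeq v'$.

The last two conditions describe the usual staircase triangulation of a product. We check the conditions of Lemma 5.

**Existence in (N1).** Let $(u,v)$ be the tight splitting of a lattice point $x\in tP^s$. Take the compatible decompositions
$$
u=u^1+\dots+u^t,\qquad v=v^1+\dots+v^t
$$
in $T^p$ and $T^q$, each listed in weakly increasing order. Put $x^r=u^r+v^r$. We must show that $x^r\in P^s$.

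We first claim that $U_i^r\ge V_i^r$ for all $i$ and $r$. Let $h$ be a hinge of $(u,v)$. Then $U_h^r=U_{h+1}^r$. Since $D_h=1$, the numbers $p_h$ and $p_{h+1}$ are coprime, so this common value is $0$ or $1$. Points with value $0$ have their first $h$ coordinates equal to zero, so they precede those with value $1$. Thus $U_h^r=1$ for exactly the last $U_h$ indices $r$. The same holds for $V$. As $U_h\ge V_h$, the claim holds at hinges.

For general $i$, use Lemma 6. Alternative 1 gives $U_i^r=1$, and alternative 2 gives $V_i^r=0$. Alternatives 3 and 4 give, respectively,
$$
U_i^r=U_h^r\ge V_h^r\ge V_i^r,\qquad U_i^r\ge U_h^r\ge V_h^r=V_i^r.
$$
This proves the claim.

The numbers $\phi_i=p_i/s_i$ weakly increase, because $s_ip_{i+1}-s_{i+1}p_i=D_i\ge0$. Hence
$$
\frac{x_i^r}{s_i}=\phi_iU_i^r+(1-\phi_i)V_i^r
\le\phi_{i+1}U_i^r+(1-\phi_{i+1})V_i^r
\le\frac{x_{i+1}^r}{s_{i+1}}.
$$
All these numbers lie in $[0,1]$, so $x^r\in P^s$. By $(\ast)$, the pair $(u^r,v^r)$ is the tight splitting of $x^r$, and the points $x^r$ are pairwise related.

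**Uniqueness in (N1).** Consider a compatible multiset of size $t$ with sum $x$. By (R1) and $(\ast)$, the tight splittings of its members add up to the tight splitting $(u,v)$ of $x$. By (R2), their first components are the $u^r$ and their second components are the $v^r$. Condition (R3) determines how these are matched.

**(N2).** Let $\omega^p$ and $\omega^q$ induce $T^p$ and $T^q$. Let $\rho$ denote lexicographic rank among the lattice points of the relevant polytope. For $x\in P^s\cap\mathbb Z^n$ with tight splitting $(u,v)$, set
$$
\omega(x)=-|u|+\varepsilon\big(\omega^p(u)+\omega^q(v)\big)-\varepsilon^2\rho(u)\rho(v).
$$
Replace two unrelated points by the two related points with the same sum, and compare the totals of the three terms.

* If (R1) fails, the first term strictly decreases, by Lemma 7.
* If (R1) holds, the sums $u+u'$ and $v+v'$ are unchanged. If (R2) then fails, the second term strictly decreases.
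* If only (R3) fails, the replacement exchanges $v$ and $v'$. The first two terms are unchanged and the third strictly decreases.

So (N2) holds for small $\varepsilon>0$. This proves Theorem 2. ∎

Taking $p=gs$ and $q=s$ and inducting on $g$ recovers the known fact that if $P^s$ has a quadratic triangulation, then so does each dilate $P^{gs}$.

## 4. Proof of Theorem 1

A *Farey chain* is a sequence of reduced fractions $p_i/s_i$, with $s_i>0$, such that $s_ip_{i+1}-s_{i+1}p_i\in\{0,1\}$ for all $i$. It is *strict* if all these determinants equal $1$.

**Proposition 8.** *If $s$ is the sequence of denominators of a Farey chain, then $P^s$ has a quadratic triangulation $T^s$.*

*Proof.* Induct on $\sum s_i$. If some $s_i=1$, use the join from Section 2.

Otherwise no fraction in the chain is an integer. No integer lies between consecutive fractions either, since their difference is less than $1/s_i$. After subtracting a common integer from the fractions, we may assume $0<p_i<s_i$ for all $i$. Put $q=s-p$. Then
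$$
q_ip_{i+1}-p_iq_{i+1}=s_ip_{i+1}-s_{i+1}p_i\in\{0,1\}.
$$
The sequences $(-q_i/p_i)$ and $(p_i/q_i)$ are Farey chains with these same determinants, and their denominators are $p$ and $q$. Apply induction and Theorem 2. ∎

**Part (a).** The hypothesis implies that $\gcd(s_i,s_{i+1})$ does not depend on $i$. By dilation we may assume that it equals $1$, or that $s=(1)$ if $n=1$. For $n\ge2$, write $s_{i+1}=\kappa_is_i-s_{i-1}$. Choose integers with $s_1p_2-s_2p_1=1$, and put $p_{i+1}=\kappa_ip_i-p_{i-1}$. The recurrence preserves the determinant, so $(p_i/s_i)$ is a strict Farey chain. Repeating fractions again gives a Farey chain, and Proposition 8 applies.

**Part (b).** Dividing $s$ by a common factor does not change the cones, so assume that $s$ comes from a strict chain. Put $\pi(x)=(x_{n-1},x_n)$ and $K^s=C^{(s_{n-1},s_n)}$. We claim that *every neighbour $x$ of $0$ in $T^s$ satisfies $\pi(x)\in\operatorname{Hilb}(K^s)$*. We follow the induction in Proposition 8, which preserves strictness.

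Suppose $T^s$ is a join at an entry $s_i=1$.

* If $i\le n-2$, points of $F_1$ project to the primitive ray generator $\pi(s)$, and induction applies to $F_0$.
* If $i=n-1$, then $\pi(x)$ is one of the primitive ray generators $(1,s_n)$ and $(0,1)$.
* If $i=n$, then $x_n=1$, so $\pi(x)$ is irreducible.

Suppose instead that $T^s$ comes from $s=p+q$. The tight splitting of $0$ has $U_n<U_{n+1}$. Condition (R1) for the interval $[n,n]$ therefore forces $V_{n-1}=V_n$ in the tight splitting $(u,v)$ of $x$. This value is $0$ or $1$, since $q_{n-1}$ and $q_n$ are coprime. If it is $1$, then $U_{n-1}=U_n=1$ and $\pi(x)=\pi(s)$. If it is $0$, then $x=u$ is a neighbour of $0$ in $T^p$, so $\pi(x)\in\operatorname{Hilb}(K^p)$ by induction.

It remains to see that $\operatorname{Hilb}(K^p)\subseteq\operatorname{Hilb}(K^s)$. The form $s_{n-1}x_n-s_nx_{n-1}$ is nonnegative on $K^s$ and equals $1$ at $\pi(p)$. In a nontrivial decomposition of $\pi(p)$, one summand would thus be a positive integer multiple of $\pi(s)$. This is impossible because $p_n<s_n$. So $\pi(p)$ lies on the sail of $K^s$, and the sail of $K^p$ is part of that sail. This proves the claim.

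The cone $C^s$ is the tangent cone of $P^s$ at $0$. The simplices of $T^s$ containing $0$ therefore span a quadratic triangulation of $C^s$. Its primitive ray generators form the set $N$ of neighbours of $0$. Thus
$$
\operatorname{Hilb}(C^s)\subseteq N\subseteq\{x\in C^s\cap\mathbb Z^n:\pi(x)\in\operatorname{Hilb}(K^s)\}\subseteq\operatorname{Hilb}(C^s).
$$
The last inclusion holds because $\pi$ sends nonzero points of $C^s$ to nonzero points of $K^s$. All these sets coincide, which proves (b). ∎

## 5. A Euclidean algorithm and the proof of Theorem 4

An ordered lattice simplex $[v_0,\dots,v_n]$ has *type $s$* if the vectors $b_i=(v_i-v_{i-1})/s_i$ form a basis of the lattice of integer vectors parallel to it. These are exactly the simplices lattice equivalent to $P^s$ with the vertex order $v_i=(0,\dots,0,s_{i+1},\dots,s_n)$. Reversing the vertices reverses the type.

**Lemma 9.** *Let $[v_0,\dots,v_n]$ have type $s$, and put $s_0=s_{n+1}=1$. Fix $i\in[1,n]$, write $(a,m,c)=(s_{i-1},s_i,s_{i+1})$, and let $w_j=v_{i-1}+jb_i$. If $a\mid j$, $c\mid m-k$ and $j\ne k$, then*
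$$
\Delta(j,k)=[v_0,\dots,v_{i-2},w_j,w_k,v_{i+1},\dots,v_n]
$$
*has type $s$ with $s_i$ replaced by $|j-k|$.*

*Proof.* The vectors $b_{i-1},b_i,b_{i+1}$, where present, are replaced by
$$
b_{i-1}+\frac ja\,b_i,\qquad \pm b_i,\qquad b_{i+1}+\frac{m-k}{c}\,b_i.
$$
This is a unimodular change of basis. ∎

The case $j>k$ is allowed, and this is what makes the following reduction possible.

*Proof of Theorem 4.* Induct on $s_1\cdots s_n$. A simplex of type $(1,\dots,1)$ is unimodular. Otherwise let $i$ be the first position of the largest entry, so that $a<m$ and $c\le m$. Let $k$ be the remainder of $m$ modulo $c$, and let $j$ be the largest multiple of $a$ smaller than $m$. Then
$$
0\le k<m/2\le j<m.
$$
Cutting the edge $[v_{i-1},v_i]$ at $w_k$ and $w_j$ divides the simplex into
$$
\Delta(0,k),\qquad\Delta(j,k),\qquad\Delta(j,m),
$$
where the first is omitted if $k=0$. By Lemma 9, induction applies to each piece.

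For the final assertion, a lattice point of $tP^s$ lies in $t\sigma$ for one of the unimodular simplices $\sigma$. It is then a sum of $t$ vertices of $\sigma$. ∎

## 6. Proof of Theorem 3

In dimension three we make the pieces of the Euclidean algorithm fit together by prescribing weights on the triangles they share. Distances along edges are lattice distances.

Weights now take values in the finite sums $\sum_e c_e\Lambda^e$ with $c_e,e\in\mathbb R$. Inequalities are understood for all sufficiently large $\Lambda$, so fixing a large $\Lambda$ at the end gives a real weight. A weight is *good* if it induces a quadratic triangulation.

Two operations leave the induced triangulation unchanged. One is adding an affine function. The other is *rescaling*, which replaces every $\Lambda^e$ by $\Lambda^{\psi(e)}$ for an odd increasing bijection $\psi$ of $\mathbb R$. Indeed, rescaling preserves the sign of every real linear combination of the weights.

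### 6.1 Gluing and chimneys

**Lemma 10.** *Let a hyperplane divide a lattice polytope into lattice polytopes $Q_1$ and $Q_2$, and let $\omega$ be good on each. The two triangulations together form a flag unimodular triangulation. It is induced by $\omega$ if $\omega$ is strictly convex across each maximal simplex of $Q_1\cap Q_2$. This can be arranged by adding on $Q_2$ an affine function vanishing on the hyperplane.*

*Proof.* Both triangulations are induced by $\omega$ on the common facet, so they agree there. No edge crosses the hyperplane, so every clique lies in $Q_1$ or in $Q_2$. This gives flagness. The rest follows from the local convexity criterion, on adding a large multiple of the distance from the hyperplane. ∎

Let $F$ be a lattice polytope spanning a hyperplane, and let $\eta$ be an integer vector of lattice height one over it. Let $h\ge0$ be a nonzero affine function on $F$ with integer values at lattice points. The associated *chimney* [8] is
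$$
W=\{f+k\eta: f\in F,\ 0\le k\le h(f)\}.
$$
Its *lid* is the facet $k=h(f)$. Above a lattice point $f\in F$ lie $h(f)$ unit segments, called *steps*. Assigning costs to the steps extends a weight $\omega$ from $F$ to $W$: the weight of $f+k\eta$ is $\omega(f)$ plus the cost of the first $k$ steps above $f$.

We need a version of the chimney theorem of [8] in which some costs are much larger than others. Suppose $\omega$ is good on $F$ and induces $T$. Let $\chi\ge0$ be a convex function on $F$ that is affine on each simplex of $T$ and integral at lattice points. Let $r\ge1$ be an integer with $r\chi\le h$, and put
$$
h_0=h-r\chi,\qquad h_1=\dots=h_r=\chi.
$$
Divide the steps above each $f$ into consecutive *rounds* $0,\dots,r$, with $h_l(f)$ steps in round $l$. Choose $0<e_0<\dots<e_r$, where $e_0$ exceeds the absolute value of every exponent in $\omega$. Give each step of round $l$ a cost
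$$
\Lambda^{e_l}+\theta\Lambda^{-e_l}.\tag{1}
$$
Within each round, the real numbers $\theta$ must be distinct and must increase along the steps above each $f$. Otherwise they are arbitrary.

**Lemma 11.** *(a) The extended weight is good on $W$. Each simplex projects along $\eta$ onto a simplex of $T$, and the lid carries a copy of $T$.*

*(b) Suppose $F$ is a facet of a lattice polytope $Q$, the vector $\eta$ points out of $Q$, and $Q\cup W$ is convex. If $\omega$ is defined and good on all of $Q$, then its extension is good on $Q\cup W$.*

*Proof.* (a) Let $\tau$ be the cost of a step in round $l$, and put
$$
\omega_\tau(f)=\min_k\big(\omega(f+k\eta)-k\tau\big).
$$
The minimum is attained by taking all steps cheaper than $\tau$. With $\delta_i=\Lambda^{e_l}-\Lambda^{e_i}$, this gives
$$
\omega_\tau=\omega-\sum_{i<l}\delta_ih_i+O(\Lambda^{-e_0}).
$$
For $l=0$ the sum is empty. For $l\ge1$,
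$$
-\sum_{i<l}\delta_ih_i=-\delta_0h+\Big(r\delta_0-\sum_{1\le i<l}\delta_i\Big)\chi,
$$
which is an affine function plus a nonnegative multiple of $\chi$. Adding it does not reduce the margin in any of the strict inequalities saying that $\omega$ induces $T$. By the choice of $e_0$, these margins dominate the error term. So $\omega_\tau$ induces $T$.

To the point $f+k\eta$ attach the closed interval between the costs of the $k$th and $(k+1)$st steps above $f$, using $-\infty$ and $+\infty$ for missing steps. Let $\sigma$ be a maximal simplex of $T$, and let $\tau$ be the cost of a step above a vertex of $\sigma$. If $\alpha$ is the affine function agreeing with $\omega_\tau$ on $\sigma$, then
$$
\alpha(f)+k\tau\le\omega(f+k\eta)
$$
at all lattice points of $W$. Equality holds exactly at the points above vertices of $\sigma$ whose intervals contain $\tau$. These are two consecutive points above one vertex and one point above each other vertex, so they form a unimodular simplex.

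We obtain $\sum_{f\in\sigma}h(f)$ such simplices above $\sigma$, summing over the vertices of $\sigma$. This is the normalized volume of that part of $W$, so they are all the maximal cells.

It follows that a set of lattice points is a face exactly when its projection is a face of $T$ and its intervals have a common point. For sufficiency, choose a maximal $\sigma$ containing the projection. There is a step above $\sigma$, since $h\ne0$. The intersection of the intervals is either the whole line or has the cost of such a step as an endpoint. In both cases it contains such a cost.

Both face conditions can be tested on pairs, because $T$ is flag and pairwise intersecting intervals have a common point. So the triangulation is flag. The statements about projections and the lid follow from the description of the cells.

(b) The simplex of $W$ resting on a maximal simplex of $F$ has apex $f+\eta$ for some $f$. Its weight is at least $(1-o(1))\Lambda^{e_0}$. The affine function of the adjacent simplex in $Q$ is $o(\Lambda^{e_0})$ there. So Lemma 10 applies with no change to the weight. ∎

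### 6.2 Adapted triangulations and standard weights

Let $F=[y,y',A]$ be a triangle of type $(m,c)$. The edge $[y,A]$ has length $g=\gcd(m,c)$. Let $K$ be the cone spanned by $F-y$, and define
$$
\chi_F(f)=\max\big(0,\ g-\nu_K(f-y)\big).
$$
This function is convex and integral at lattice points. On $[y,A]$ it is the distance from $A$. It vanishes at $y'$. By concavity of $\nu_K$, it also vanishes outside the triangle spanned by $y$, $A$ and the point of $[y,y']$ at distance $g$ from $y$.

Call a triangulation of the ordered triangle $F$ *adapted* if $\chi_F$ is affine on each of its triangles. We need three facts.

**(A1)** *Let $w\in[y,y']$ be at distance $k$ from $y$, where $0<k<m$ and $c\mid m-k$. Any triangulation of $F$ extending an adapted triangulation of $[y,w,A]$ is adapted.*

The smaller triangle has type $(k,c)$, the same cone $K$ and the same $g$. Since $k\ge g$, the function $\chi_F$ vanishes outside it.

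**(A2)** *Let $c>m$, and let $w\in[y',A]$ be at distance $m$ from $y'$. Then $F$ is the union of $[y,w,A]$, of type $(m,c-m)$, and a chimney over $[y,w]$ in direction $(y'-A)/c$. Extend an adapted triangulation of $[y,w,A]$ by triangles that project onto unit segments of $[y,w]$. The result is adapted.*

Use coordinates $y=(0,0)$, $y'=(m,0)$, $w=(m,m)$, $A=(m,c)$. The point $(1,1)$ is irreducible in $K$, so it lies on the sail. Hence $\chi_F$ restricts to $\chi_{[y,w,A]}$ on the first part. On the chimney it equals $\max(0,g-x_1)$, which is affine on each strip $i\le x_1\le i+1$.

**(A3)** *If $\gcd(m,c)=1$, then $F$ has an adapted quadratic triangulation.*

Induct on $m+c$, the case $m=c=1$ being trivial. If $c>m$, use (A2). If $m>c$, use (A1) with $k=m-c$, noting that $[w,y',A]$ is a chimney over $[w,A]$. In both cases Lemma 11(b) with $\chi=0$ provides the extension.

Next let $[B,y,A]$ have type $(a,g)$ with $\gcd(a,g)=1$. Write $a=a_0+dg$ with $0\le a_0<g$, and let $y_l\in[B,y]$ be at distance $a_0+lg$ from $B$. We build a weight outward from the *core* $[B,y_0,A]$.

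* If $g=1$, the core is the primitive segment $[B,A]$. Give it weight zero.
* If $g>1$, fix once, for each pair $(a_0,g)$, a real good weight on the core that is adapted for the reversed order $[A,y_0,B]$. One exists by (A3).

The triangle $[B,y_l,A]$ is obtained from $[B,y_{l-1},A]$ by attaching a chimney over $[y_{l-1},A]$ in direction $(y-B)/a$. This chimney has $z$ steps above the point at distance $z$ from $A$. Given exponents $0<e_1<\dots<e_d$, give the $k$th of these steps the cost
$$
\Lambda^{e_l}+\Big(k+\frac z{g+1}\Big)\Lambda^{-e_l}.\tag{2}
$$
A weight on the ordered triangle $[B,y,A]$ is *standard* if it has this form up to an affine function. Rescaling preserves standard weights. Any standard weight can be turned into any other on the same ordered triangle by rescaling and adding an affine function.

### 6.3 The induction

Let $\Delta=[B,y,y',A]$ have type $(a,m,c)$ with $\gcd(a,m,c)=1$. Its *walls* are the ordered triangles $[B,y,A]$ and $[A,y',B]$. Their types are the coprime pairs $(a,\gcd(m,c))$ and $(c,\gcd(a,m))$. Its *ends* are $[y,y',A]$ and $[y',y,B]$, of types $(m,c)$ and $(m,a)$.

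**Proposition 12.** *There is a good weight on $\Delta$ that is standard on both walls and induces adapted triangulations on both ends.*

*Proof.* Induct on $amc$. For type $(1,1,1)$ any weight works. The statement is symmetric under reversing the vertices, so three cases remain. Put $g=\gcd(m,c)$.

**Case 1: $a>m$.** Let $w\in[B,y]$ be at distance $m$ from $y$. By Lemma 9, $\Delta_0=[B,w,y',A]$ has type $(a-m,m,c)$. The rest of $\Delta$ is the chimney over the end $F=[w,y',A]$ with
$$
\eta=(y-B)/a,\qquad h(w)=m,\qquad h(y')=h(A)=0.
$$
Take a weight on $\Delta_0$ by induction. After adding an affine function, its restriction to $[B,w,A]$ is exactly of the form constructed in Section 6.2.

Apply Lemma 11(b) with $\chi=\chi_F$ and $r=m/g$. The inequality $r\chi\le h$ holds at the vertices of $F$, hence everywhere by convexity. On $[w,A]$ it is an equality. So above the point of $[w,A]$ at distance $z$ from $A$, round $0$ is empty and every other round has $z$ steps. We may therefore choose the costs (1) above this edge to be of the form (2). The weight is then standard on $[B,y,A]$. The other wall is unchanged.

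The end $[y,y',A]$ is the lid, so it carries a copy of the adapted triangulation of $F$. The end $[y',y,B]$ is adapted by (A2).

**Case 2: $a<m=c$.** Here $\Delta$ is the chimney over its wall $[B,y,A]$ with
$$
\eta=(y'-A)/m,\qquad h(A)=m,\qquad h(y)=h(B)=0.
$$
This wall is its own core. Give it the fixed weight, plus an affine function chosen so that $A$ and $B$ have weight zero. The triangulation is adapted for $F=[A,y,B]$, and $\chi_F(A)=1$.

Apply Lemma 11(a) with $\chi=\chi_F$ and $r=m$. Again $r\chi\le h$ by convexity. Above $A$, round $0$ is empty and each other round has one step. Taking $\theta=3/2$ for these steps makes the weight standard on the other wall $[A,y',B]$, which has type $(m,1)$.

The end $[y',y,B]$ is the lid, so it is adapted. The other end has type $(m,m)$. Its function $\chi$ is affine, so it is adapted too.

**Case 3: $a,c<m$.** Let $k$ be the least positive integer congruent to $m$ modulo $c$, and let $j$ be the largest multiple of $a$ smaller than $m$. Then
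$$
0<k\le\min(c,m-c)\le m/2\le\max(a,m-a)\le j<m.
$$
Suppose first that $k<j$. With $w_0=y$ and $w_m=y'$, Lemma 9 divides $\Delta$ into
$$
\Delta_1=[B,w_0,w_k,A],\qquad \Delta_2=[B,w_j,w_k,A],\qquad \Delta_3=[B,w_j,w_m,A].
$$
Their types are $(a,k,c)$, $(a,j-k,c)$ and $(a,m-j,c)$. The greatest common divisor of each triple is the length of $[B,A]$, which is $1$. So induction gives a weight on each piece.

The ordered triangle $[A,w_k,B]$ is a wall of both $\Delta_1$ and $\Delta_2$. Rescale the weight of $\Delta_2$ and add an affine function so that the two standard weights agree there. Then glue by Lemma 10. The ordered triangle $[B,w_j,A]$ is a wall of both $\Delta_2$ and $\Delta_3$, so $\Delta_3$ can be attached in the same way.

On each piece the weight has only been rescaled and changed by an affine function. It is therefore standard on the walls of $\Delta$. The two ends of $\Delta$ are adapted by (A1), applied to the ends $[y,w_k,A]$ of $\Delta_1$ and $[y',w_j,B]$ of $\Delta_3$.

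If $k=j$, then $a=c=m/2$, so the type is $(1,2,1)$. Now $\Delta_2$ is absent, and $\Delta_1$ and $\Delta_3$ meet in a unimodular triangle. Any two weights on that triangle differ by an affine function, so the same argument applies. ∎

Proposition 12 proves Theorem 3 when $n=3$ and $\gcd(s_1,s_2,s_3)=1$. The remaining triples follow by dilation. For $n\le2$ the hypothesis of Theorem 1 is vacuous. ∎

**Remark.** Our constructions combine with the extension step of [5]. By Lemma 9, $P^{(s,\,c+s_n)}$ is obtained from a copy of $P^{(s,\,c)}$ by attaching a chimney. Also, $P^{(s,\,s_n)}$ is a chimney over $P^s$, and $P^{(s,1)}$ is a join. By Lemma 11 with $\chi=0$, appending an entry congruent to $0$ or $1$ modulo $s_n$ therefore preserves the existence of a quadratic triangulation. This operation, reversal, joins and Theorem 2 can be applied in any order to the sequences of Theorems 1 and 3. The resulting class strictly contains the families of [4, 5, 9] listed in the introduction.

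## References

1. M. Beck, B. Braun, M. Köppe, C. D. Savage, Z. Zafeirakopoulos, *Generating functions and triangulations for lecture hall cones*, SIAM J. Discrete Math. 30 (2016), 1470–1479.
2. M. Beck, B. Braun, M. Köppe, C. D. Savage, Z. Zafeirakopoulos, *s-lecture hall partitions, self-reciprocal polynomials, and Gorenstein cones*, Ramanujan J. 36 (2015), 123–147.
3. M. Bousquet-Mélou, K. Eriksson, *Lecture hall partitions II*, Ramanujan J. 1 (1997), 165–185.
4. P. Brändén, L. Solus, *Some algebraic properties of lecture hall polytopes*, Sém. Lothar. Combin. 84B (2020); arXiv:1911.12459.
5. J. B. Caicedo, M. Juhnke, G. Poullot, *Ehrhart non-positivity and unimodular triangulations for classes of s-lecture hall simplices*, arXiv:2508.18890.
6. R. Chirivì, M. Costa Cesari, X. Fang, P. Littelmann, *Lecture hall polytopes and Lakshmibai–Seshadri paths*, arXiv:2609.03195.
7. J. A. De Loera, J. Rambau, F. Santos, *Triangulations: Structures for Algorithms and Applications*, Springer, 2010.
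8. C. Haase, A. Paffenholz, L. C. Piechnik, F. Santos, *Existence of unimodular triangulations – positive results*, Mem. Amer. Math. Soc. 270 (2021); arXiv:1405.1687.
9. T. Hibi, M. Olsen, A. Tsuchiya, *Gorenstein properties and integer decomposition properties of lecture hall polytopes*, arXiv:1608.03934.
10. T. Oda, *Convex Bodies and Algebraic Geometry*, Springer, 1988.
11. M. Olsen, *Hilbert bases and lecture hall partitions*, arXiv:1703.02006.
12. B. Sturmfels, *Gröbner Bases and Convex Polytopes*, American Mathematical Society, 1996.
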